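# Onset of universal level statistics in the out-of-time-ordered operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work of Rozenbaum, Ganeshan and Galitski indicates that the logarithm of the out-of-time-ordered operator, the "Lyapunovian," has Wigner-Dyson level statistics. They argued heuristically that this statistics emerges from a Poisson one near the Ehrenfest time. We prove such a transition, on the entire Hilbert space, for quantized expanding maps with a random-matrix momentum operator. The filtered spectrum is Poissonian for $1\ll t\le t_*-O(\ln t_*)$ and has GUE statistics once $t-t_*\gg1$. The onset time is $t_*=|\ln\hbar|/\lambda_{\min}$, where $\lambda_{\min}$ is the infimum of the Lyapunov exponents of periodic orbits. It can exceed the Ehrenfest time by an arbitrarily large factor. After $t_*$, the unfiltered spectrum is a superposition of two independent GUE spectra. This gives the exact spacing law for every second level, which differs from the $\beta=3$ law proposed earlier.

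## I. Introduction

Quantum chaos is usually recognized by one of two signatures. The first is spectral: chaotic systems are conjectured to have the level correlations of random matrices [1]. The second is dynamical: the out-of-time-ordered correlator (OTOC) grows exponentially [2] and saturates around the Ehrenfest time $t_E=|\ln\hbar|/\lambda$, where $\lambda$ is the Lyapunov exponent.

Rozenbaum, Ganeshan and Galitski [3] proposed to join the two through the spectrum of the operator behind the OTOC. For a coordinate $A$ and a momentum $B$, set

$$K(t)=-i[A(t),B],\qquad \Lambda(t)=\frac1{2t}\ln\frac{K(t)^2}{\hbar^2}.\tag{1}$$

They called $\Lambda$ the Lyapunovian; our factor $\hbar^2$ only shifts it. Their computations for the stadium billiard gave three findings.

1. At every $t\ne0$, the *filtered* spectrum, coming from eigenvalues of $K$ of one sign, follows the Gaussian unitary ensemble (GUE).
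2. Every second level of the unfiltered spectrum follows the Wigner-Dyson law with $\beta=3$.
3. Projections of $K$ onto eight wave packets pass from Poisson-like to GUE-like statistics near $t_E$. This was explained heuristically with the Moyal expansion of Ref. [4].

The proposal has since been discussed in many-body systems [5] and in connection with free probability [6]. On the rigorous side, bulk universality is known for matrices with a mean-field variance profile [7] and for band matrices [8]. Guionnet, Huang and Wang [9] recently proved it for noncomposite polynomials in Wigner matrices, which include the commutator. These theorems involve no time evolution. We know of no theorem on the level statistics of the Lyapunovian in a system with a Lyapunov exponent.

Here we prove both the Poisson and the GUE regime in one family of chaotic systems, without projecting the operator. The result also changes the picture of Ref. [3] in three ways. The statistics of the full operator depends on time. Its onset is governed by the least unstable orbits, so it generally occurs after $t_E$. Finally, the $\beta=3$ law is only an approximation. Our model is not the stadium billiard, about which we prove nothing.

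Section II defines the model, and Sec. III states the results. Section IV supplies the classical estimates. Sections V and VI treat late and early times.

## II. Model

Let $f$ be a $C^2$ map of the circle $\mathbb R/\mathbb Z$ that has $f'>1$ and preserves Lebesgue measure. Write $J_t=(f^t)'$, $\Gamma=\max f'$, and

$$\lambda=\int\ln f'\,d\xi,\qquad \lambda_{\min}=\lim_{t\to\infty}\frac1t\ln\min_\xi J_t(\xi).\tag{2}$$

An example is $\zeta\mapsto\zeta(\zeta+b)/(1+b\zeta)$ on $|\zeta|=1$, with $0\le b<1$. Here $f'=1+(1-b^2)/|\zeta+b|^2$ is smallest at the fixed point $\zeta=1$, and

$$\lambda=\ln\big(1+\sqrt{1-b^2}\big),\qquad \lambda_{\min}=\ln\frac2{1+b}.\tag{3}$$

The case $b=0$ is the doubling map.

The quantum system is a ring of $L$ sites with $n$ channels each, so its dimension is $N=nL$. Choose a permutation $\sigma$ of the sites with $|\sigma(x)/L-f(x/L)|\le C/L$. One exists because the transition matrix of $f$ between cells of length $1/L$ is doubly stochastic, and so has a permutation in its support [10]. One time step moves site $x$ to $\sigma(x)$ and rotates its channels by an arbitrary unitary. For the doubling map and odd $L$ one may take $\sigma(x)=2x$, which is closely related to the quantum baker's map [11].

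The coordinate is $A=a(x/L)$, where $a$ is a $C^2$ function with nondegenerate critical points, such as $\cos2\pi\xi$. Let $\nu$ be the distribution of $a$ under Lebesgue measure. Then $A(t)$ is multiplication by $a_x=a(\sigma^t(x)/L)$.

Call a pair of sites with $0<|x-y|\le R$ a *bond*. The momentum $B$ is a Hermitian random hopping operator, as in Wegner's orbital model [12]. Its entries on bonds are independent centered complex Gaussians of variance $1/(2Rn)$, and its other entries vanish. The blocks of $K$ are $K_{xy}=-i(a_x-a_y)B_{xy}$. Their entries have variance $S_{xy}/n$, where

$$S_{xy}=\frac{(a_x-a_y)^2}{2R}\quad\text{on bonds},\qquad S_{xy}=0\quad\text{otherwise}.\tag{4}$$

The effective Planck constant is $\hbar=R/L$. At fixed $t$, Taylor expansion gives the usual semiclassical OTOC:

$$\frac1N\mathbb E\,\mathrm{Tr}K^2=\frac1L\sum_{x,y}S_{xy}\simeq\frac{\hbar^2}3\int\big[\partial_\xi a(f^t\xi)\big]^2d\xi.\tag{5}$$

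We let $L\to\infty$ with $R=\lfloor L^{1-\gamma}\rfloor$ and $n=\lfloor L^q\rfloor$. The exponents are fixed, with $0<\gamma<\lambda_{\min}/(5\ln\Gamma)$ and $q$ above a sufficiently large absolute constant. The relevant times are

$$t_E=\frac{|\ln\hbar|}{\lambda},\qquad t_*=\frac{|\ln\hbar|}{\lambda_{\min}},\qquad t_{\max}=\frac{\ln R}{2\ln\Gamma}.\tag{6}$$

We consider integer times $t\le t_{\max}$, for which the lattice resolves the map. One has $t_{\max}\ge2t_*$, and $t_{\max}/t_*$ is as large as desired for small $\gamma$. Some restriction on $t$ is unavoidable, because $\sigma$ is periodic.

## III. Universal statistics of the Lyapunovian and its onset

Let $\kappa_i$ be the eigenvalues of $K$. The late-time density is determined by

$$-\frac1{\mathfrak m(\alpha,z)}=z+\int(\alpha-\alpha')^2\,\mathfrak m(\alpha',z)\,\nu(d\alpha').\tag{7}$$

For $\mathrm{Im}\,z>0$ this has a unique solution with positive imaginary part. The solution satisfies $\|\mathfrak m\|_{L^2(\nu)}\le2/|z|$, and $\int\mathfrak m\,d\nu$ is the Stieltjes transform of an even probability measure [13]. Put

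$$\rho(E)=\pi^{-1}\lim_{\eta\downarrow0}\int\mathrm{Im}\,\mathfrak m(\alpha,E+i\eta)\,\nu(d\alpha).$$

We call $E\neq0$ a *bulk point* if this limit exists and is positive. Bulk points carry the whole measure (Sec. V A).

**Theorem.** *Let $t=t(L)\le t_{\max}$.*

*(a) There is a constant $C_0$ with the following property. Suppose $t\to\infty$ and $t\le t_*-C_0\ln t_*$. Let $\bar{\mathcal N}(E)$ be the mean number of $\kappa_i$ in $(0,E]$. For all reference points $e\in[0,N/2]$ outside a set of length $o(N)$, the unfolded levels $\{\bar{\mathcal N}(\kappa_i)-e:\kappa_i>0\}$ converge to the Poisson process of unit density.*

*(b) Suppose $t-t_*\to\infty$, and let $E$ be a bulk point. Then $\{N\rho(E)(\kappa_i-E)\}$ and $\{N\rho(E)(\kappa_i+E)\}$ converge jointly to two independent GUE sine processes of unit density.*

*(c) Fix $\epsilon>0$. The OTOC $N^{-1}\mathbb E\,\mathrm{Tr}K^2$ tends to zero for $t\le(1-\epsilon)t_E$. For $t\ge(1+\epsilon)t_E$ it tends to $2\,\mathrm{Var}(a)$, and the mean eigenvalue density of $K$ converges weakly to $\rho$.*

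Unfolding is unaffected by the logarithm in Eq. (1), so (a) and (b) describe the filtered Lyapunovian. They locate its transition within a window of width $O(\ln t_*)$.

Between $t_E$ and $t_*$, the OTOC and the entire level density have saturated, while the levels are still uncorrelated. In example (3), the ratio $t_*/t_E=\lambda/\lambda_{\min}$ diverges as $b\to1$.

By (b), the unfiltered Lyapunovian is locally a superposition of two independent sine processes. Let $\mathcal E_k(s)$ be the probability that an interval of length $s$ contains exactly $k$ points of one of them. These probabilities are given by $\sum_k(1-u)^k\mathcal E_k(s)=\det(1-u\mathsf K_s)$, where $\mathsf K_s$ is the sine kernel on $[0,s]$.

**Corollary.** *In the limit (b), the distance from a level of $\Lambda$ to its second neighbor, scaled to unit mean, has density*

$$P(s)=\frac{d^2}{ds^2}\big[\mathcal E_0(s)^2+\mathcal E_0(s)\mathcal E_1(s)\big]=\frac{5\pi^2}9s^3+O(s^5).\tag{8}$$

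*This is neither the $\beta=3$ Wigner surmise nor the spacing law of the $\beta=3$ ensemble.*

*Proof.* For a stationary process of density $2$, the second-neighbor spacing density is $\frac12(2p_0+p_1)''$, where $p_k(s)$ is the probability of $k$ points in length $s$ [14]. Independence gives $p_0=\mathcal E_0^2$ and $p_1=2\mathcal E_0\mathcal E_1$.

The known expansions are $\mathcal E_2=\pi^2s^4/36+O(s^6)$ and $\mathcal E_3=O(s^9)$ [14]. Using also $\sum_k k\mathcal E_k=s$, the bracket in Eq. (8) equals $1-s+s\mathcal E_2+O(s^8)$. This gives the stated coefficient, whereas the surmise has $81\pi^2/128$.

At large $s$, both $\ln\mathcal E_0$ and $\ln\mathcal E_1$ are asymptotic to $-\pi^2s^2/8$ [15]. Hence $\ln\int_s^\infty(u-s)P(u)\,du\sim-\pi^2s^2/4$. For a $\beta$-ensemble the same quantity is asymptotic to $-\beta\pi^2s^2/16$ [16]. ∎

Thus $P$ has cubic repulsion and the leading Gaussian tail of $\beta=4$. This is consistent with the histogram between GUE and GSE found in Ref. [3].

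## IV. Phase-space description

Below, $c$ and $C$ denote positive constants independent of $L$ and $t$. Rounding errors grow by at most $\Gamma$ per step, so

$$a_x=a\big(f^t(x/L)\big)+O(\hbar R^{-1/2}).\tag{9}$$

Over one lattice cell, $a\circ f^t$ varies by the same order. We may therefore replace lattice sums by integrals.

The preimages under $f^t$ of a fixed point cut the circle into *cylinders* of generation $t$. Each is mapped onto the circle by $f^t$. We use two standard facts [17].

- The map $f$ is mixing.
- Distortion is bounded. On a cylinder $Z$ one has $J_t\asymp1/|Z|$, and normalized length on $Z$ is pushed forward to a density with uniformly Lipschitz logarithm.

Bounded distortion makes $\min J_t$ multiplicative up to a constant. Hence $\min J_t\asymp\mu_t:=e^{\lambda_{\min}t}$. Each closed cylinder contains a fixed point of $f^t$, so $\lambda_{\min}$ is the infimum of the exponents of periodic orbits.

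Set $E_-=\hbar\mu_t/t$. Late times are characterized by the following property.

> **(E)** The empirical distribution of the $a_x$ on an arc of $R$ sites converges to $\nu$, uniformly over arcs.

**Lemma 1.**

*(i) If $t-t_*\to\infty$, then (E) holds.*

*(ii) If $t\ge(1+\epsilon)t_E$, then (E) holds after changing $o(L)$ of the $a_x$. If $t\le(1-\epsilon)t_E$, then $a_x-a_y=o(1)$ on all but a vanishing fraction of bonds.*

*(iii) In the regime (a), there are arcs, called walls, each at least $R\ln^2N$ sites long and more than $R$ sites apart. Consecutive midpoints are at most $Ct^{-7}L$ apart. On every bond inside a wall, $|a_x-a_y|\le CE_-/t$.*

*(iv) In the regime (a), the fraction of bonds with $|a_x-a_y|\le\sqrt t\,E_-$ tends to zero.*

*Proof.* (i) We have $\hbar\mu_t\to\infty$. If $k\to\infty$ slowly, all cylinders of generation $t-k$ have length $o(\hbar)$. An arc of length $\hbar$ is then a union of such cylinders, up to negligible ends. Their pushed-forward densities lie in a compact subset of $L^1$. By mixing, $k$ further steps bring all of them uniformly close to Lebesgue measure in the weak sense.

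(ii) In the first case, the ergodic theorem shows that cylinders of generation $t-k$ shorter than $\hbar^{1+\epsilon/2}$ cover all but $o(1)$ of the circle. Divide the ring into arcs of $\vartheta R$ sites, with $\vartheta\to0$ slowly. The argument for (i) applies to all but a vanishing fraction of these arcs, and we reassign the $a_x$ on the others. In the second case, most points lie in cylinders longer than $\hbar^{1-\epsilon/2}$, on which $\hbar J_t=o(1)$.

(iii) Choose $k=O(\ln t)$ so that cylinders of generation $k$ are shorter than $t^{-7}$. Take the longest cylinder of generation $t-k$. Its preimages under $f^k$ lie one in each cylinder of generation $k$, and $J_t\le C\Gamma^k\mu_t$ on them.

Fix an arc of length $\Gamma^{-k}t^{-2}$ ending at a critical point of $a$. The walls are its preimages under $f^t$ inside the chosen cylinders. On this arc $|a'|\le C\Gamma^{-k}t^{-2}$, so Eq. (9) gives the bound on bonds.

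In units of $R$ sites, each wall has length at least

$$c\,t^{-2}\Gamma^{-2k}e^{\lambda_{\min}(t_*-t)}.$$

Since $\Gamma^k\le t^C$ and $\ln N=O(t_*)$, this exceeds $\ln^2N$ for large $C_0$. Between two walls, $f^t$ sweeps almost a full turn within the chosen cylinders. The gaps are therefore longer still.

(iv) Here $\hbar\mu_t\le1$. Fix $\xi$ and let $\xi'$ be uniform within distance $2\hbar$ of it. The cylinders meeting this arc have total length at most $C/\mu_t$. By bounded distortion, $f^t\xi'$ has density at most $C/(\hbar\mu_t)$.

Suppose $a(f^t\xi)$ stays a fixed distance from the critical values of $a$. Then $\nu$ has bounded density near it. The probability that $|a(f^t\xi')-a(f^t\xi)|\le2\hbar\mu_t/\sqrt t$ is thus $O(t^{-1/2})$. The excluded $\xi$ have arbitrarily small measure, because $\nu$ has no atoms. ∎

Part (iii) explains the role of $\lambda_{\min}$. Trajectories that shadow a slow orbit start from a dense set of places. Until $t_*$, they cut the ring into almost independent pieces.

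## V. Late-time level statistics

We prove (b) using only property (E). We follow the scheme of Refs. [9,18]: a local law, a weak form of eigenvector equidistribution, and loop equations.

In this section $\|\cdot\|$ is the maximum norm. The notation $X\lesssim Y$ means $X\le CL^{C'}Y$, with an absolute exponent $C'$. Since $q$ is large, such factors are beaten by the negative powers of $n$ below. "Very likely" means with probability $1-O(L^{-D})$ for every $D$. Complementary events are negligible in expectations, since the resolvent quantities are bounded by powers of $N$.

Let $\Pi_x$ project onto site $x$. Define

$$G(z)=(K-z)^{-1},\qquad g_x(z)=\tfrac1n\mathrm{Tr}\,\Pi_xG(z),\qquad \mathcal D_z(h)_x=1+zh_x+h_x(Sh)_x.$$

Let $F$ be a smooth function of the values $g_u(z_j)$, with $g(\bar z)=\overline{g(z)}$ treated as a separate variable. Gaussian integration by parts in $1+zg_x=n^{-1}\mathrm{Tr}\,\Pi_xKG$ gives

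$$\mathbb E\big[\mathcal D_z(g(z))_xF\big]=-\frac1{n^3}\sum_{y,u,j}S_{xy}\,\mathbb E\Big[\frac{\partial F}{\partial g_u(z_j)}\mathrm{Tr}\,\Pi_yG(z)\Pi_xG(z_j)\Pi_uG(z_j)\Big].\tag{10}$$

This identity is exact and holds at all times.

### A. Stability of the self-consistent equation

Fix a bulk point $E$. Let $z=E+i\eta$ with $0<\eta\le\eta_1$, where $\eta_1$ is a large constant. On this segment $\int\mathrm{Im}\,\mathfrak m\,d\nu\ge c$ and $\|\mathfrak m\|_{L^2(\nu)}\le C$.

Since $\nu$ has no atoms, the Cauchy-Schwarz inequality shows that half of this integral comes from $|\alpha'-\alpha|\ge c$, whatever $\alpha$ is. The right side of Eq. (7) is therefore bounded, with imaginary part at least $c$. Hence $c\le\mathrm{Im}\,\mathfrak m\le|\mathfrak m|\le C$, and $\mathfrak m$ is uniformly Lipschitz in $\alpha$. By (E), the vector $\mathfrak m_x=\mathfrak m(a_x,z)$ satisfies $\mathcal D_z(\mathfrak m)=o(1)$.

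The same argument, applied to $\eta\,\mathfrak m(\alpha,i\eta)$, excludes an atom at zero: an atom would force $\mathfrak m=O(\eta)$. The $L^2$ bound excludes any singular part elsewhere. So bulk points carry the whole measure.

**Lemma 2.** *If $\|m-\mathfrak m\|=o(1)$, then $1-m^2S$, $1+m^2S$ and $1+|m|^2S$ have uniformly bounded inverses. Here $m$ acts as a diagonal matrix.*

*Proof.* Put $v=\mathrm{Im}\,m$ and $p_{xy}=|m_x|^2S_{xy}v_y/v_x$. By the imaginary part of Eq. (7), the row sums of $p$ are at most $1+o(1)$. On bonds, $p_{xy}\ge c(a_x-a_y)^2/R$. Conjugation by $v$ brings each operator to the form $1-e^{i\theta}p$.

In each case, every arc of $R$ sites contains $cR$ sites with $|e^{i\theta_y}-1|\ge c$. For the first and third operators this holds at all sites. For the second, the real part of Eq. (7) and $E\ne0$ force $|\mathrm{Re}\,\mathfrak m|\ge c$ on an interval of $\alpha$, and (E) applies.

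Suppose $\|h\|=1$ and $\|h-e^{i\theta}ph\|\le\varepsilon$, where $\varepsilon$ also bounds the excess of the row sums. Expanding the square gives, for each $y$,

$$\sum_wp_{yw}|e^{i\theta_y}h_w-h_y|^2\le1-|h_y|^2+4\varepsilon.\tag{11}$$

Choose $x$ with $|h_x|=1$ and put $\zeta=e^{-i\theta_x}h_x$. Then $\sum_yp_{xy}|h_y-\zeta|^2\le4\varepsilon$. Averaging Eq. (11) with the weights $p_{xy}$ now gives

$$\sum_{y,w}p_{xy}p_{yw}|e^{i\theta_y}h_w-h_y|^2\le C\sqrt\varepsilon.$$

By (E), there are $cR^2$ pairs $y,w\in(x,x+R]$ with $|e^{i\theta_y}-1|\ge c$ and with $a_x,a_y,a_w$ mutually $c$ apart. For at least one such pair,

$$|h_y-\zeta|+|h_w-\zeta|+|e^{i\theta_y}h_w-h_y|\le C\varepsilon^{1/4}.$$

Thus $|e^{i\theta_y}-1|\le C\varepsilon^{1/4}$, which forces $\varepsilon\ge c$. ∎

The Jacobian of $\mathcal D_z$ at $\mathfrak m$ is $-\mathfrak m^{-1}(1-\mathfrak m^2S)+o(1)$. So, in a fixed small ball around $\mathfrak m$,

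$$\|h-h'\|\le C\|\mathcal D_z(h)-\mathcal D_z(h')\|.\tag{12}$$

The inverse function theorem gives an exact solution of $\mathcal D_E(m)=0$ within $o(1)$ of $\mathfrak m(E+in^{-1/2})$. From now on $m$ denotes this solution. We write $v=\mathrm{Im}\,m$ and $V=\sum_xv_x$, so that $V/L\to\pi\rho(E)$.

For this $m$, the matrix $p$ is stochastic, and it is reversible with weights $v_x^2/|m_x|^2\asymp1$. By (E), adjacent sites have a common neighbor to which both jump with probability at least $c/R$. The spectral gap of $p$ is therefore $\gtrsim1$. Consequently,

$$\sum_xv_x\phi_x=0\quad\Longrightarrow\quad\phi=(1-S|m|^2)h\ \text{ for some } h \text{ with }\|h\|\lesssim\|\phi\|.\tag{13}$$

### B. Local density of states

Let $Y=\mathcal D_z(g)_x/(1+\sum_u|g_u|^2)$. In Eq. (10), take $F=Y^{k-1}\bar Y^k/(1+\sum_u|g_u|^2)$. The Ward identity $\mathrm{Tr}\,\Pi_yGG^\dagger=n\,\mathrm{Im}\,g_y/\eta$ bounds the trace there by $n\|g\|/\eta^2$. We obtain

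$$\mathbb E|Y|^{2k}\le C_kL(n\eta)^{-2}\,\mathbb E|Y|^{2k-2}.$$

By Hölder's and Markov's inequalities on a fine grid, it is very likely that $|Y|\lesssim1/(n\eta)$ for all $x$ and all $1/n\le\eta\le\eta_1$.

At $\eta=\eta_1$, both $g$ and $\mathfrak m$ are bounded by $1/\eta_1$. The term $zh$ then dominates differences of $\mathcal D_z$, and $\|g-\mathfrak m\|=o(1)$. Equation (12) and continuity in $\eta$ carry this down to $\eta=n^{-1/2}$. Below that scale, we repeat the argument with $m$ as the reference vector. It is thus very likely that

$$\|g(E+i\eta)-m\|\lesssim\frac1{n\eta}\qquad(L^{C'}/n\le\eta\le n^{-1/2}),\tag{14}$$

$$\#\{i:|\kappa_i-E|\le r\}\lesssim1+nr\qquad(r>0).\tag{15}$$

The count (15) follows from the bound on $\mathrm{Im}\,g$. Since $-K$ has the same law as $K$, both statements hold at $-E$, with $-\bar m$ in place of $m$.

The step at $\eta_1$ works for every real $E$, so the eigenvalue density converges to $\rho$ under (E). Changing $o(L)$ of the $a_x$ perturbs $K$ by a matrix of rank $o(N)$. Together with Lemma 1(ii) and the first equality in Eq. (5), this proves (c).

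### C. Eigenvectors

Set $\eta=n^{-2/3}$ and $\delta=1/(n\eta)=n^{-1/3}$. We consider two cases at once:

- $E'=E$ and $\phi=\Pi_y-v_y/V$;
- $E'=-E$ and $\phi=\Pi_y$.

Take $z_1=E\pm i\eta$ and $z_2=E'\pm i\eta$, with independent signs. Let $m_1,m_2\in\{\pm m,\pm\bar m\}$ be the corresponding approximations to $g(z_1),g(z_2)$. For $T_x=n^{-1}\mathrm{Tr}\,\Pi_xG(z_1)\phi G(z_2)$, integration by parts gives

$$-\mathbb E\big[(z_1+Sg(z_1))_xT_x+g_x(z_2)(ST)_x\big]=\phi_x\,\mathbb E g_x(z_2).$$

By Eq. (14), $\|(1-m_1m_2S)\mathbb ET\|\lesssim1+\delta\,\mathbb E\|T\|$. If $m_1m_2=|m|^2$, we pair this with $h$ from Eq. (13). Otherwise we use Lemma 2. In all cases,

$$\Big|\mathbb E\sum_x\phi_xT_x\Big|\lesssim1+\delta\,\mathbb E\|T\|.\tag{16}$$

Write $\phi_{ij}$ for matrix elements between eigenvectors of $K$. Let $\ell_i=\eta^2/[(\kappa_i-E)^2+\eta^2]$, and define $\ell'_j$ likewise with $E'$. Set $Q=\sum_{ij}|\phi_{ij}|^2\ell_i\ell_j'$. This is $n\eta^2$ times a linear combination of the four sums in Eq. (16). Hence $\mathbb EQ\lesssim\delta+\eta\,\mathbb E\|T\|$.

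On the other hand,

$$\eta|T_x|\le\delta\sum_{i,j}|(\Pi_x)_{ji}|\,|\phi_{ij}|\sqrt{\ell_i\ell'_j}.$$

Fix $\Delta>1$. By Cauchy-Schwarz and Eq. (15), the pairs with $|\kappa_i-E|\le\Delta\eta$ and $|\kappa_j-E'|\le\Delta\eta$ contribute $\lesssim\sqrt{Q\delta\Delta}$.

For the remaining pairs, attach $\ell_i$ to one matrix element and $\ell'_j$ to the other. The full sums of $\ell_i$ and $\ell_j'$ are $\lesssim1/\delta$, and their tails are $\lesssim1/(\delta\Delta)$. These pairs therefore contribute $\lesssim\Delta^{-1/2}$.

Taking $\Delta=n^{2/9}$ gives $\mathbb EQ\lesssim n^{-1/9}$. By Markov's inequality, outside an event of probability $\lesssim n^{-1/27}$,

$$|\phi_{ij}|\le n^{-1/27}\quad\text{whenever }|\kappa_i-E|\le\eta,\ |\kappa_j-E'|\le\eta.\tag{17}$$

This holds simultaneously for all $y$ and for both cases.

### D. Loop equations

Put $z=E+w/(nV)$, with $w$ in a compact set off the real axis. Define

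$$\mathfrak s(w)=\frac1V\sum_x\big[g_x(z)-\mathrm{Re}\,m_x\big]=\sum_i\frac1{nV(\kappa_i-E)-w}+\text{real constant}.$$

Let $\mathfrak s_-$ be the same function for $-K$. For a function $F$ of finitely many values of $\mathfrak s$ and $\mathfrak s_-$, set

$$\mathcal L_wF=(1+\mathfrak s(w)^2)F+\sum_j\frac{\partial F}{\partial\mathfrak s(w_j)}\,\partial_{w_j}\frac{\mathfrak s(w)-\mathfrak s(w_j)}{w-w_j}.$$

We claim that

$$|\mathbb E\,\mathcal L_wF|\lesssim n^{-1/27}\sup(|F|+|\nabla F|),\tag{18}$$

where the supremum is over attained values. We evaluate both sides of Eq. (10). By Eq. (15), the factors multiplying $F$ and $\nabla F$ are very likely $\lesssim1$. We may therefore assume Eq. (17).

*Left side.* Let $\phi=\Pi_x-v_x/V$, and compare $n^{-1}\mathrm{Tr}\,\phi G$ at $z$ and at $z_0=E+in^{-5/6}$. The difference is at most

$$\frac{C}{n}\sum_i\frac{|\phi_{ii}|\,n^{-5/6}}{|\kappa_i-z||\kappa_i-z_0|}\lesssim n^{-1/27}.$$

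Here we used Eq. (17) for $|\kappa_i-E|\le\eta$, and Eq. (15) throughout. Applying Eq. (14) at $z_0$ gives

$$g_x(z)=\mathrm{Re}\,m_x+v_x\mathfrak s(w)+\text{error},\qquad|\text{error}|\lesssim n^{-1/27}.$$

Now $\mathcal D_E(\mathrm{Re}\,m+v\mathfrak s)_x$ is a quadratic polynomial in $\mathfrak s$ that vanishes at $\mathfrak s=\pm i$. It therefore equals $v_x(Sv)_x(1+\mathfrak s^2)$.

*Right side.* The sum over $u$ removes $\Pi_u$. For each argument $z'$ of $F$, what remains is

$$\frac1{n^3V}\sum_yS_{xy}\sum_{i,j}\frac{(\Pi_y)_{ji}(\Pi_x)_{ij}}{(\kappa_i-z)(\kappa_j-z')^2}.$$

Pairs with either level outside its $\eta$-window contribute $\lesssim\delta$, by Eq. (15) and $\sum_i|(\Pi_y)_{ji}(\Pi_x)_{ij}|\le1$. For the other pairs we use Eq. (17), with total error $\lesssim n^{-1/27}$.

If $z'$ is near $-E$, nothing is left. If $z'=E+w'/(nV)$, we may replace $(\Pi_x)_{ij}$ by $\delta_{ij}v_x/V$, and likewise for $\Pi_y$. This yields

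$$v_x(Sv)_x\,\partial_{w'}\frac{\mathfrak s(w)-\mathfrak s(w')}{w-w'}.$$

Dividing by $v_x(Sv)_x\ge c$ proves Eq. (18).

We now use the criterion of Bourgade and Huang [18, Theorem 1.9] for $\beta=2$. It applies to a sequence of random functions of the above form with finite moments. Suppose that for every $k\ge0$, locally uniformly in nonreal $w,w_1,\dots,w_k$,

$$\mathbb E\,\mathcal L_w\prod_{j=1}^k\mathfrak s(w_j)=o(1)\big(1+\mathbb E\mathcal R^{k+2}\big),\tag{19}$$

where $\mathcal R$ is the largest of $|\mathfrak s(w)|$ and the $|\mathfrak s(w_j)|$. Then the poles converge to the sine process of density $1/\pi$.

On compact sets, $|\mathfrak s(w)|\asymp|\mathfrak s(i)|$ by the Schwarz-Pick lemma. The last factor in $\mathcal L_w$ is $O(|\mathfrak s(i)|)$. Taking $F=\overline{\mathfrak s(i)}^{\,2}/(1+|\mathfrak s(i)|^2)$ and $w=i$ in Eq. (18) then gives $\mathbb E|\mathfrak s(i)|^2\le C$. Hence the cutoff

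$$\chi=\exp\Big(-\sqrt{1+|\mathfrak s(i)|^2}\big/\ln L\Big)$$

tends to $1$ in probability.

Let $\Phi\ge1$ be a bounded smooth function, with bounded gradient, of finitely many values of $\mathfrak s_-$. Apply Eq. (18) to $F=\Phi\chi\prod_j\mathfrak s(w_j)$. The supremum there is $O(\ln^kL)$. Derivatives of $\chi$ contribute $O(\mathbb E[\Phi\chi\mathcal R^{k+1}]/\ln L)$. Thus Eq. (19) holds for the probability measure weighted by $\Phi\chi$.

It follows that the levels near $E$ converge to the sine process under every weight $\Phi$. The functions $\mathfrak s_-$ are tight, and they determine the levels near $-E$ continuously. So the two limiting processes are independent. By symmetry, the second is also a sine process. This proves (b). ∎

For $\sigma(x)=2x$, part (b) extends far beyond $t_{\max}$. By Weyl's criterion, (E) holds whenever $R\,\mathrm{dist}(k2^t/L,\mathbb Z)\to\infty$ for each fixed $k\ne0$. Suppose $L$ is prime and the order of $2$ modulo $L$ is much larger than $1/\hbar$. Counting residues then shows that this condition holds for all but a vanishing fraction of *all* integer times.

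## VI. Early-time level statistics

### A. Bounds on one and two levels

We need estimates of Wegner and Minami type. Those of Ref. [19] require a GUE or GOE component, which a commutator lacks. We follow their strategy, using a rotation argument as in Ref. [20] and the interlacing idea of Ref. [21].

For a vector $u$, let $r_x$ be the Euclidean norm of its component on site $x$. Put $\omega(u)=\sum_xr_x(Sr^2)_x^{1/2}$.

**Lemma 3.** *With probability at least $1-e^{-n/4}$, all unit vectors satisfy*

$$|\langle u,Ku\rangle|\le16\,\omega(u)+2^{-n/2}.\tag{20}$$

*Let $I\subset[1/N,C]$ be an open interval. Let $\mathcal N$ count the eigenvalues in $I$ of the restriction of $K$ to $L'\ge2$ sites, and put $W=CnL'|I|/\inf I$. Then*

$$\mathbb E\mathcal N\le W+O(e^{-n/5}),\qquad\mathbb E\mathcal N(\mathcal N-1)\le W^2+O(e^{-n/5}).\tag{21}$$

*Proof.* The argument works for any symmetric $S\ge0$ with zero diagonal and bounded row sums. It also allows one site to have $n-1$ channels.

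Fix the numbers $r_x$, and consider vectors whose component norms are at most $r_x$. The Gaussian process $X_u=\langle u,Ku\rangle$ satisfies

$$\mathbb E(X_u-X_{u'})^2\le\frac4n\sum_x(Sr^2)_x|u_x-u'_x|^2,\qquad\mathbb EX_u^2\le\frac{\omega(r)^2}n.$$

The Sudakov-Fernique inequality [22], applied against a process linear in $u$, gives $\mathbb E\sup X_u\le2\sqrt2\,\omega(r)$. By Gaussian concentration, $\sup|X_u|\le4\omega(r)$ except with probability $2e^{-n/2}$. Take a union bound over the $(n+1)^L$ choices $r_x\in\{1,\frac12,\dots,2^{-n}\}$. Rounding the component norms up to this grid proves Eq. (20).

For Eq. (21), first add a small positive constant to all off-diagonal $S_{xy}$. The support then contains a Jacobi matrix, so the spectrum is almost surely simple. The constant is removed at the end by Fatou's lemma.

Consider one row $b$ on site $x$, and let $\nabla_b$ be the gradient in its normalized Gaussian variables $X$. First-order perturbation theory gives

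$$|\nabla_b\kappa_i|=2|u_i(b)|\sqrt{(Sr^2)_x/n},$$

where $u_i$ is the eigenvector and $r$ is its vector of component norms.

Replace $X$ by $X\cos\theta+X'\sin\theta$, with $X'$ an independent copy. The determinant $\det(K-E)$ becomes a trigonometric polynomial of degree two in $\theta$. Almost every $E$ is therefore crossed at most four times, and

$$\int_0^{2\pi}\sum_{\kappa_i\in I}|\partial_\theta\kappa_i|\,d\theta\le4|I|.$$

At each $\theta$, the rotated row and its velocity are independent copies of $X$. Averaging gives, conditionally on all other entries,

$$\mathbb E_X\sum_{\kappa_i\in I}|\nabla_b\kappa_i|\le C|I|.\tag{22}$$

The law of $K$ is invariant under independent unitary rotations of the channels on each site. On average these turn $\sum_{b\in x}|u_i(b)|$ into at least $c\sqrt n\,r_x$. So, for any nonnegative function $\Psi$ of the spectrum,

$$\mathbb E\Big[\Psi\sum_{\kappa_i\in I}\omega(u_i)\Big]\le C\sum_b\mathbb E\Big[\Psi\sum_{\kappa_i\in I}|\nabla_b\kappa_i|\Big].$$

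On the event (20), each $\omega(u_i)$ here is at least $\inf I/17$. Taking $\Psi=1$ and using Eq. (22) proves the first bound in Eq. (21).

For the second, take $\Psi=(\mathcal N-1)_+$. By interlacing, this is at most the count for the minor without row $b$, which is independent of $X$. Apply Eq. (22), and then the first bound to that minor. ∎

By Cauchy-Schwarz, Eq. (20) also bounds the norm of any restriction of $K$. The bound is $16\max|a_x-a_y|+2^{-n/2}$, with the maximum over the bonds retained.

### B. Small eigenvalues

We now assume the regime (a) and show that only $o(N)$ eigenvalues, on average, lie in $[-E_-,E_-]$.

By the symmetry $K\to-K$, we can write $\mathbb Eg_x(iE_-)=iw_x/E_-$ with $0\le w_x\le1$. The Gaussian Poincaré inequality gives $\mathrm{Var}\,g_x\le C/(n^2E_-^4)=o(1)$. Equation (10) with $F=1$ therefore yields $w_x(Sw)_x\le2E_-^2$.

Sum over $x$, treating separately the bonds in Lemma 1(iv). This gives

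$$\frac1{2RL}\sum_{|x-y|\le R}w_xw_y\le\frac2t+o(1).$$

Divide the ring into arcs of between $R/2$ and $R$ sites. By Cauchy-Schwarz, the left side is at least $\frac14(L^{-1}\sum_xw_x)^2$. The mean fraction of eigenvalues in $[-E_-,E_-]$ is at most $2L^{-1}\sum_xw_x$, so it tends to zero.

### C. Decoupling and the Poisson limit

Let $\mathcal B$ be the union of the walls and $\mathcal W$ its complement. Obtain $K'$ from $K$ by deleting all bonds across the midpoints of the walls. Then $K'$ is a direct sum of independent blocks, of dimensions $N_k\le Ct^{-7}N$.

On the event (20), Lemma 1(iii) gives $\|K_{\mathcal B}\|\le E_-/4$ in operator norm. The same holds for $K'_{\mathcal B}$, which consists of diagonal blocks of $K_{\mathcal B}$. For $E\ge E_-/2$, the number of eigenvalues of $K$ above $E$ thus equals the number of positive eigenvalues of

$$\mathcal F(E)=K_{\mathcal W}-E+K_{\mathcal{WB}}(E-K_{\mathcal B})^{-1}K_{\mathcal{BW}}.$$

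The same statement holds for $K'$ and its Schur complement $\mathcal F'$.

Expand the inverse in powers of $K_{\mathcal B}/E$. Terms of order below $\frac13\ln^2N$ cannot reach a midpoint, so they agree for $K$ and $K'$. Hence $\|\mathcal F-\mathcal F'\|\le N^{-3}$. Also $\partial_E\mathcal F'\le-1$.

The counts of $K$ and $K'$ above any $E\ge E_-$ can therefore differ only by the number of eigenvalues of $K'$ within $N^{-3}$ of $E$. By Eq. (21), the mean of this number tends to zero uniformly.

It remains to choose the reference points. The function $\bar{\mathcal N}$ is continuous, because $\det(K-E)$ is a nonzero polynomial in the entries for $E\ne0$. The norm bound puts the spectrum below $E_+=C\min(1,\hbar\Gamma^t)$, and $\ln(E_+/E_-)\le Ct$.

Let $I_e$ be the preimage of $(e-t,e+t)$ under $\bar{\mathcal N}$. By Sec. VI B, $I_e\subset[E_-,E_+]$ for all $e\in[0,N/2]$ outside a set of length $o(N)$. Over the remaining $e$, monotonicity gives

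$$\int\ln\frac{\sup I_e}{\inf I_e}\,de\le2t\ln\frac{E_+}{E_-}\le Ct^2.$$

After excluding a further set of length $O(N/t)$, we have $|I_e|/\inf I_e\le2t^3/N$.

Let $\mathcal N_k$ count the levels of block $k$ in $I_e$. Equation (21) gives

$$\max_k\mathbb E\mathcal N_k\le Ct^{-4},\qquad\sum_k\mathbb E\mathcal N_k(\mathcal N_k-1)\le Ct^6\max_k\frac{N_k}N+o(1)\to0.$$

By the definition of unfolding, the mean count of $K$ in any fixed unfolded interval equals its length. The comparison above transfers this to $K'$, up to $o(1)$.

We have a sum of independent point processes, each negligible, with no double points in the limit and with limiting density one. Such a sum converges to the Poisson process [23]. The same comparison transfers this limit to $K$, which proves (a). ∎

## VII. Summary and Outlook

For quantized expanding maps with a random-matrix momentum, we have proved a Poisson to Wigner-Dyson transition of the Lyapunovian and found its time. The OTOC and the level density saturate at $|\ln\hbar|/\lambda$, when typical trajectories have separated. Level repulsion waits until $|\ln\hbar|/\lambda_{\min}$, when the slowest trajectories have separated too. The level statistics thus detects a classical exponent that does not show in the saturation time. After the transition, the two branches are independent, and Eq. (8) replaces the $\beta=3$ law.

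Several questions remain open. We have not described the crossover inside the $O(\ln t_*)$ window. Our early-time result concerns the filtered spectrum; the unfiltered one would require a decorrelation estimate between $E$ and $-E$. The role of $\lambda_{\min}$ relies on one-dimensional geometry, where a wall cannot be bypassed, and another exponent may control higher dimensions. Finally, deterministic observables, including those of the stadium billiard, are beyond the present method.
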